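# Colony shape can push or stall an invading sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mutant that spreads along the edge of a colony also deforms that edge, and the deformation moves the boundary between the strains. For the coupled Kardar-Parisi-Zhang and Fisher equations with constant selection, the current theory allows three invasion speeds: the Fisher, circular arc, and escaping bulge speeds. We show that this classification is incomplete and determine how far it holds. For a faster mutant and positive coupling, we prove that the known velocity law is always a lower bound. With equal diffusion constants, it is exact for all such mutants if and only if the anisotropy ratio satisfies $\beta/\lambda\le1$. Beyond this threshold, the colony shape can push the wave. An energy inequality shows that the speed is then at least $\sqrt{\alpha\beta/2}$, that circular arcs disappear for $\beta\ge3\lambda$, and that strong curvature relaxation breaks the law even for isotropic growth. We also give an exact pushed wave. For negative $\beta$, an asymptotic calculation predicts that faster-growing mutants invade more slowly, and that steady invasion ends at a finite growth advantage.

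## Introduction

Mutants at the frontier of a microbial colony form sectors, whose shapes record how the strains compete [1–3]. A strain may win by displacing its neighbors, by advancing faster into empty space, or both. To read a sector correctly, one must know how these advantages combine into a single invasion speed.

A minimal description couples a Kardar-Parisi-Zhang (KPZ) equation for the edge to a Fisher-Kolmogorov-Petrovsky-Piskunov (FKPP) equation for its composition [4,5]. For isotropic growth, Swartz, Lee, Kardar, and Korolev found that the mutant invades at the larger of the Fisher speed and the speed of a circular arc [6]. They later allowed the advective coupling $\beta$ to differ from the KPZ coefficient $\lambda$, and discovered the escaping bulge for $\beta<\lambda/2$ [7]. They reported that $\beta>\lambda$ behaves like the isotropic case. Negative $\beta$ and the role of the relaxation coefficient $D_h$ were left open. More recently, Eraso and Kardar recovered the isotropic phase diagram and solved the equations exactly at one special choice of parameters [8].

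These analyses treat the wave as pulled, meaning that its leading edge sets the speed [9]. Self-generated advection can instead push a wave from behind. This happens in the Burgers-FKPP equation [10] and for traveling waves of a reactive Burgers system with a different forcing [11]. A wave can also be pulled by a region far ahead of it [12–14], a possibility that a footnote of Ref. [7] points to for negative $\beta$.

Here, we show that both mechanisms operate in the colony model. Results 1–3 below are proved for the initial-value problem, without assuming a traveling wave. The treatment of a faster mutant with $\beta<0$ is an asymptotic derivation and is marked as such. No simulations are used.

## Model

### Thin edge equations

The mutant fraction $f$ and the edge height $h$ obey [7]

$$
\begin{aligned}
f_t&=s_0f(1-f)+D_ff_{xx}+\beta h_xf_x,\\
h_t&=v_0+\alpha f+\tfrac{\lambda}{2}h_x^2+D_hh_{xx},
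\end{aligned}\tag{1}
$$

with $s_0,D_f,D_h,\lambda>0$. Here $\alpha$ is the mutant's advantage in expansion speed. We measure time in units of $1/s_0$ and length in units of $\sqrt{D_f/s_0}$, and set $H=\lambda(h-v_0t)/D_f$. Then

$$
f_t=f(1-f)+f_{xx}+bH_xf_x,\qquad H_t=af+\tfrac12H_x^2+\nu H_{xx},\tag{2}
$$

where

$$
a=\frac{\alpha\lambda}{s_0D_f},\qquad b=\frac\beta\lambda,\qquad \nu=\frac{D_h}{D_f}.
$$

We write $k=\sqrt{2|a|}$. In these units, the Fisher speed is $2$ and, for $a>0$, the circular arc speed is $k$.

### A localized mutant

Initially $H=0$. The initial fraction takes values in $[0,1]$ and is smooth, even, nonincreasing in $|x|$, compactly supported, and not identically zero.

Let $\phi=-f_x$ and $P=-H_x$. The slope obeys

$$
P_t+PP_x=\nu P_{xx}+a\phi.\tag{3}
$$

Both $\phi$ and $P$ vanish at $x=0$, and the maximum principle gives $\phi\ge0$ and $aP\ge0$ for $x>0$. The mutant is carried with the drift $bP$, which points outward if $ab>0$ and inward if $ab<0$. We will also use the Cole-Hopf variable

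$$
Z=e^{H/2\nu},\qquad Z_t=\nu Z_{xx}+\frac{a}{2\nu}fZ.\tag{4}
$$

The sector boundary $X(t)>0$ is defined by $f(X,t)=1/2$. We denote the lower and upper limits of $X(t)/t$ by $u_-$ and $u_+$.

## Results

### Morphologies

For a boundary moving at a constant speed $u$, the large-scale shape is known [6,7]. If $a>0$, the center of the sector is the arc $H=at-x^2/2t$, and there are three cases:

- For $u>k$, a tangent line joins the arc to the flat front (composite bulge).
- For $u=k$, the arc fills the sector (circular arc).
- For $u<k$, a flank of slope $u+k$ runs ahead of the boundary and ends in a kink moving at speed $(u+k)/2$ (escaping bulge).

If $a<0$, the sector is a V-shaped dent.

The morphology is therefore fixed by the speed. For $a>0$ and $b\ge0$, the velocity law of Ref. [7] is

$$
U=\max\{2,\min(k,u_e)\},\qquad u_e=\frac{2+bk}{1-b},\tag{5}
$$

with $u_e=\infty$ for $b\ge1$. The escaping bulge corresponds to $k(1-2b)>2$. Our findings are summarized below.

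| Parameters | Invasion speed | Status |
|---|---|---|
| $a>0$, $b\ge0$, any $\nu$ | at least $U$ | proved |
| $a>0$, $0\le b\le1$, $\nu=1$ | equals $U$ | proved |
| $a$ slightly above $2$, $b>1$, $\nu=1$ | exceeds $U$ | proved |
| $a\ge2$, $b\ge3$, any $\nu$ | exceeds $U$ | proved |
| $0<a\le2$, $b>0$, large $\nu$ | exceeds $U$ | proved |
| $a<0$, $b<-1$, any $\nu$ | grows at least as $\sqrt{-a}$ | proved |
| $b\nu=1$, $\nu<1$ | Eq. (16) | exact wave, selection not proved |
| $a>2$, $b<0$ | Eq. (19) | asymptotic |

### Invasion speed: Pulled waves

**Result 1.** *Let $a>0$ and $b\ge0$. Then $u_-\ge U$ for every $\nu>0$. If $\nu=1$ and $b\le1$, then $u_-=u_+=U$.*

The lower bound is proved in Sec. S2. We prove the upper bound here.

Let $\nu=1$ and $g=fZ$. This is the variable that linearizes the model at $a=2$, $b=1$ [8]. For general parameters,

$$
g_t=g_{xx}+\left(1-f+\tfrac a2f\right)g+(b-1)ZP\phi.\tag{6}
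$$

The last term is nonpositive for $b\le1$. Since $Z\ge1$, for every $A>0$ we have

$$
f\le g\le C\exp\!\left\{-Ax+\left[A^2+\max(1,a/2)\right]t\right\}.\tag{7}
$$

Optimizing over $A$ gives $u_+\le\max(2,k)$, which suffices outside the escaping regime.

Now let $k(1-2b)>2$, and set $u=u_e$, $p=u+k$, and $\gamma=b/k$. Then $u=2+bp$ and $\gamma<\frac12-b$. Consider

$$
\Psi=f\exp\!\left[-\gamma H+(1-\gamma p)x-\left(u-\tfrac12\gamma p^2\right)t\right].
$$

At a spatial maximum of $\Psi$, the quantity $q=\phi/f$ equals $1+\gamma(P-p)$, and $(\ln\Psi)_{xx}\le0$. At that point, Eq. (2) gives

$$
\begin{aligned}
\partial_t\ln\Psi&\le q^2+bPq+1-\tfrac12\gamma P^2-u+\tfrac12\gamma p^2\\
&=-\gamma\left(\tfrac12-b-\gamma\right)(P-p)^2\le0 .
\end{aligned}\tag{8}
$$

Hence $\Psi$ stays bounded.

Next, insert Eq. (7) with $A=u/2$ into $Z_t=Z_{xx}+ag/2$. This yields

$$
H\le\max\{0,(a+u^2/2)t-ux\}+O(\ln t).
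$$

For $\xi$ slightly above $u$, the bounds on $\Psi$ and $H$ combine to give $\ln f(\xi t,t)\le-(1-b)(\xi-u)t+O(\ln t)$. Thus $u_+\le u_e$.

### Invasion speed: Pushed waves

The last term of Eq. (6) changes sign at $b=1$, and this is a true threshold.

**Result 2.** *Let $\nu=1$ and $b>1$. There is $\Delta(b)>0$ such that $u_-\ge2+\Delta(b)$ for all $2\le a\le3$.*

The proof is in Sec. S3. Since $U=k\to2$ as $a\downarrow2$, the law fails on an interval of $a$ for every $b>1$. Together with Result 1, this shows that **for $D_h=D_f$ and $\beta\ge0$, Eq. (5) holds for all $\alpha>0$ if and only if $\beta\le\lambda$.** The solvable point of Ref. [8] lies on the border of the pushed phase, in line with the logarithmic delay found there.

We next obtain an explicit bound for every $\nu$. For $\chi>0$, define

$$
B(\chi)=\sup_{\frac{\chi}{4+\chi}<r<1}2\sqrt{r(1-r)\left[r-\tfrac\chi4(1-r)\right]}\int_0^1f^{r-1}\sqrt{1-f}\,df.\tag{9}
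$$

Then $0<B\le2$. Taking $r=\sqrt\chi$ shows that $B\to2$ as $\chi\to0$.

**Result 3.** *Let $ab>0$ and $\nu>0$. If $a>0$, assume also that $k(1-2b)\le2$. Then $u=u_-$, if finite, satisfies*

$$
u\ge B\!\left(\frac{ab}{\nu}\right)+\frac{|b|}{k^2}J(u),\tag{10}
$$

*where*

$$
J(u)=\begin{cases}ap-p^3/6,& p=u-\sqrt{u^2-k^2},\quad a>0,\\[2pt] up^2,& p=\sqrt{u^2+k^2}-u,\quad a<0.\end{cases}\tag{11}
$$

The idea is that the same product $P\phi$ advances the mutant in Eq. (2) and feeds the energy $\int P^2dx$ in Eq. (3). A colony cannot build a slope without moving the boundary.

Following Refs. [15,16], we track the boundary through an integral of a concave function of $f$. We then subtract the slope energy:

$$
E(t)=\int_0^\infty\left(f^r-\frac{b}{2a}P^2\right)dx,\qquad 0<r<1.
$$

Equations (2) and (3) and integration by parts give

$$
\dot E=\int_0^\infty\!\left[r(1-r)f^{r-2}\phi^2+rf^r(1-f)+b(f^r-f)P_x+\frac{b\nu}{a}P_x^2\right]dx.\tag{12}
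$$

Let $\chi=ab/\nu$. Completing the square, the last two terms sum to at least $-\frac\chi4(f^r-f)^2$. The inequalities $f^r-f\le1-r$ and $f^r-f\le f^r(1-f)$ then give

$$
\dot E\ge\int_0^\infty\!\left\{r(1-r)f^{r-2}\phi^2+\left[r-\tfrac\chi4(1-r)\right]f^r(1-f)\right\}dx.
$$

Apply the inequality of arithmetic and geometric means, and use $\phi\,dx=-df$. Since $f(0,t)\to1$, the lower limit of $\dot E$ is at least the expression under the supremum in Eq. (9).

Section S4 shows that, along a suitable sequence of times,

$$
\int_0^\infty f^r dx\le ut+o(t),\qquad \int_0^\infty P^2dx\ge J(u)\,t-o(t).\tag{13}
$$

Since $b/2a=|b|/k^2$, taking the supremum over $r$ proves Eq. (10).

This inequality has four consequences.

*Circular arcs disappear.* For $a>0$ and $u=k$, Eq. (10) would require $k(1-b/3)\ge B$. Thus $u_->k$ whenever $b\ge3$, for every $a>0$ and every $\nu$.

*The speed has a new scale.* For $a>0$, the relation $u=a/p+p/2$ gives $uJ=a^2+p^2(4a-p^2)/12\ge a^2$. Therefore $u_-(u_--B)\ge ab/2$.

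There is an upper bound of the same order when $\nu=1$. The function $G=fe^{bH/2}\ge f$ obeys

$$
G_t=G_{xx}+\left[1-f+\tfrac{ab}2f-\tfrac14b(b-1)P^2\right]G.
$$

So $u_+\le\max(2,\sqrt{2ab})$ if $ab>0$ and either $b\ge1$ or $b<0$. In the original units, for $\alpha>0$, $\beta\ge\lambda$, and $D_h=D_f$,

$$
\sqrt{\alpha\beta/2}\le u_-\le u_+\le\max\left(2\sqrt{s_0D_f},\sqrt{2\alpha\beta}\right).\tag{14}
$$

For strong coupling, the scale is $\sqrt{\alpha\beta}$ rather than $\sqrt{\alpha\lambda}$, and Eq. (5) is too small by an arbitrarily large factor.

*Curvature relaxation matters.* As $\nu\to\infty$, we have $B\to2$, and the lower bound from $u_-(u_--B)\ge ab/2$ tends to $1+\sqrt{1+ab/2}>2$. For any $b>0$ and $0<k\le2$, the wave thus outruns the Fisher speed once $D_h$ is large enough. In the isotropic case $b=1$, the condition $k(1-b/3)<B$ extends this failure of Eq. (5) to every fixed $0<k<3$.

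*A slower mutant can invade faster.* For $a<0$ and $b<-1$, Eq. (10) forces $p<k/\sqrt{|b|}$. Since $u=(k^2-p^2)/2p$,

$$
u_->k\,\frac{|b|-1}{2\sqrt{|b|}}.
$$

The dent therefore widens arbitrarily fast as the mutant's expansion deficit grows.

**An exact pushed wave.** Let $b\nu=1$ with $\nu<1$. With $z=x-ut$, try

$$
f=\frac1{1+e^{\mu z}},\qquad H=2\nu\ln\left(1+e^{-\mu z}\right).\tag{15}
$$

Then $\phi=\mu f(1-f)$ and $P=2\nu\mu f$. The two equations in (2) reduce to $u\mu=\mu^2+1$ and $a=2\nu\mu(u-\nu\mu)$. Both hold for

$$
u=\mu+\frac1\mu,\qquad \mu^2=\frac{a-2\nu}{2\nu(1-\nu)}.\tag{16}
$$

For $a>2\nu(2-\nu)$, we have $\mu>1$. The tail then decays at the steeper of the two allowed rates, which is the signature of a pushed wave [9].

The slope behind the wave joins the central arc tangentially if $2\nu\mu\le u$, which always holds for $\nu\le1/2$. For example, $a=2$, $b=10$, and $\nu=0.1$ give $u=11/\sqrt{10}\approx3.48$, whereas $U=2$. As $\nu\to0$ at fixed $a$, the speed (16) is asymptotic to the lower bound $\sqrt{ab/2}$.

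### Invasion speed: Negative coupling

It remains to consider $a>0$ and $b<0$. The drift now points inward, so comparison with the FKPP equation proves $u_+\le2$. In particular, the boundary cannot keep up with a circular arc when $k>2$.

The rest of this subsection is an asymptotic derivation. As in Ref. [7], we assume a constant speed $u>0$ and a steady boundary profile.

Where the mutant is rare, write $f\approx e^{-I}$. On large scales [17],

$$
I_t+I_x^2+bPI_x+1=0.\tag{17}
$$

Ahead of all deformation, $I=x^2/4t-t$. The edge of the deformation must therefore move at speed at least $2$. For $k\le2$, this forces $u=2$.

For $k>2$, the sector is an escaping bulge with flank slope $p=u+k$ and kink speed $c=p/2$. The kink overtakes mutants that have diffused ahead of it, and the drift sweeps them back toward the boundary.

On the flank, Eq. (17) has plane-wave solutions $I=\mu x-(\mu^2+bp\mu+1)t$. Continuity at $x=ct$ requires $\mu^2-(c-bp)\mu+c^2/4=0$. We need the root whose group velocity $v_g=2\mu+bp$ is below $c$:

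$$
\mu=\frac{\theta p}{4},\qquad \theta+\frac1\theta=2(1-2b),\qquad 0<\theta<1.
$$

The plane wave occupies $v_gt<x<ct$. Behind it, $I=(x-bpt)^2/4t-t$. The boundary lies where $I$ vanishes, so

$$
u=\begin{cases}bp+\mu+1/\mu,&\mu<1,\\ bp+2,&\mu\ge1.\end{cases}\tag{18}
$$

The first case is a nonlocally pulled wave in the sense of Refs. [12–14].

We must also check that the boundary layer cannot push the wave faster. In the layer, $Q=P-u$ obeys $\nu Q'=Q^2/2-a(1-f)$ with $Q(+\infty)=k$. Since $f$ decreases, this forces $Q\ge k\sqrt{1-f}\ge k(1-f)$. The drift is thus at most $bp+|b|kf$.

This is the drift of the Burgers-FKPP equation with coefficient $|b|k$. Its fronts are pulled for $|b|k\le2$, and otherwise have speed $|b|k/2+2/(|b|k)<|b|k$ [10]. Neither case gives a pushed wave with $u>0$ against the uniform drift $bp=-|b|(u+k)$.

Substituting $p=u+k$ into Eq. (18) gives, with $k_1=4(1-b)/\theta-2$,

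$$
u=\begin{cases}\dfrac{2\sqrt{\theta^2k^2+4(1+2\theta)}-k}{1+2\theta},&2<k\le k_1,\\[10pt] \dfrac{2+bk}{1-b},&k\ge k_1.\end{cases}\tag{19}
$$

Thus Eq. (5) cannot simply be continued to $b<0$, because a nonlocal branch intervenes. The speed decreases with $k$ and vanishes at

$$
k_*=\begin{cases}2/|b|,&|b|\le(\sqrt2-1)/2,\\[2pt] 4/\sqrt{1-2\theta},&|b|\ge(\sqrt2-1)/2.\end{cases}\tag{20}
$$

For $k\ge k_*$ there is no steadily invading solution, although the mutant is both fitter and faster.

The nonlocal branch involves delayed feedback and can be unstable. A small displacement $\delta X$ launches a height perturbation $\delta H=k\,\delta X$, which travels to the kink at speed $p$. Linearizing Eq. (17) shows that $\delta I-\zeta\,\delta H$ is constant along the returning rays of speed $v_g$, where $\zeta=|b|\mu/(p-v_g)$.

Continuity gives $\delta I=(1-\theta)\delta H/4$ at the kink and $\delta I=-\mu\,\delta X$ at the boundary. Hence

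$$
\delta X(t)=-R\,\delta X(t/\rho),\qquad R=\frac{(1-\theta)/4-\zeta}{\mu/k+\zeta},\qquad \rho=\frac kc\,\frac{c-v_g}{u-v_g}.\tag{21}
$$

If $R>\rho$, the ratio $\delta X/t$ grows while oscillating in $\ln t$. As $k\downarrow2$, we have $\rho\to1$ and $R\to(1-\theta)/[\theta(3-\theta)]$. This limit exceeds one exactly when $b<-1/2$. Equation (19) should not be expected to describe the long-time motion where $R>\rho$.

## Discussion

The three known invasion speeds account for the slope far ahead of the boundary, but not for the slope inside it. That inner slope does no extra work for $\alpha>0$, $0\le\beta\le\lambda$, and $D_h=D_f$. A stronger coupling lets it push the wave. So does a large $D_h$, which spreads the slope into the region where the mutant is still rare. Frequency-dependent selection is therefore not needed for a pushed invasion.

This affects how sectors are interpreted. If the lateral speed of a composite bulge is identified with $2\sqrt{s_0D_f}$, the selection coefficient can be greatly overestimated. The opposite error is predicted for $\beta<0$, where a large growth advantage slows the boundary.

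Several questions remain open. In the pushed phase, we have bounds and one exact family, but no general formula and no proof that $u_-=u_+$. The selection of the wave (15) rests on the usual steepness criterion. Equations (19)–(21) are not theorems about the initial-value problem, and they do not describe the state beyond arrest or instability. We have not revisited the case $\alpha<0<\beta$ or frequency-dependent selection.

## Supplementary Material

### S1. Standard estimates

Throughout the supplement, $ab\ge0$, so $f$ is a supersolution of the FKPP equation without drift. Every nonzero, nonnegative solution of that equation tends to $1$ uniformly on $|x|\le vt$, for each $v<2$ [18].

On bounded time intervals, $f$ and $H$ have Gaussian tails, which justify the integrations by parts. We write $K_\tau$ for the heat kernel with diffusivity $\nu$.

**(i) Behind the boundary.** For each $\delta>0$ and all large $t$ and $\tau$,

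$$
f(x,t+\tau)\ge1-\delta\quad\text{for }|x|\le X(t)+(2-\delta)\tau .
$$

This follows by comparison with data equal to $1/2$ on unit subintervals of $[-X(t),X(t)]$.

**(ii) Ahead of the boundary.** For large $\tau$, we have $f(x,t)\le Ce^{-\tau/C}$ whenever $x\ge X(t+\tau)$. Indeed, if $f(x,t)=\epsilon$, then $f\ge\epsilon$ on $[-x,x]$. Such a plateau raises $f$ at $x$ permanently above $1/2$ within a time $O(1+\ln(1/\epsilon))$.

**(iii) The far tail.** Differentiate the Duhamel formula for Eq. (4) over the last unit of time, and split $K_\tau(y)$ at $|y|=C\sqrt{t\tau}$. Since $\sup Z/\inf Z\le e^{|a|t/2\nu}$, this gives $|P|\le C\sqrt t$ for $t\ge1$. Hence $f$ has a negligible Gaussian tail beyond $Ct^{3/2}$. Together with (ii), for every $r>0$,

$$
\int_{X(t+\ln^2t)}^\infty f^r(x,t)\,dx\to0.\tag{S1}
$$

**(iv) Paths.** Let $\mathcal G$ be the propagator of Eq. (4). Take a path $\xi(s)$ of duration at most $T$, made of a bounded number of straight segments with bounded speeds. Between its endpoints,

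$$
2\nu\ln\mathcal G\ge\int\left(\underline{af}-\tfrac12\dot\xi^2\right)ds-o(T).\tag{S2}
$$

Here $\underline{af}$ is the smallest value of $af$ in a tube around the path, whose radius diverges with $T$. This is the Feynman-Kac formula restricted to the tube, combined with the Cameron-Martin formula and Jensen's inequality.

### S2. The lower bound in Result 1

Let $\sigma$ be the supremum of all $v$ such that $X(t+\tau)-X(t)\ge v\tau$ for all large $t$ and $\tau$. By (i), $u_-\ge\sigma\ge2$. We prove the stronger statement

$$
\sigma\ge\min(k,u_e).\tag{S3}
$$

Suppose it fails. Then $b>0$, $\sigma<k$, and $\sigma<2+b(\sigma+k)$. Choose $0<k'<k$ and $v$ with

$$
\sigma<v<\min\left\{\tfrac12(\sigma+k),\,2+b(\sigma+k')\right\}.
$$

**Step 1: a straight boundary.** There are arbitrarily long and late time windows on which the mean speed of $X$ tends to $\sigma$. No long part of such a window can be appreciably slower than $\sigma$. So $X$ is linear there, up to an error small compared with the window length.

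Keep a fixed fraction of each window near its end, so that the center of the sector is more than $2k$ retained window lengths behind the boundary. Call the retained length $T$, and move the space-time origin to the boundary at its start. By (i) and (ii), for $0\le s\le T$,

$$
\begin{aligned}
f&\ge1-\delta&&\text{for }-3kT\le x\le\sigma s-\delta T,\\
f&\le T^{-2}&&\text{for }x\ge\sigma s+\delta T,
\end{aligned}
$$

where $\delta\to0$ and $\delta T\to\infty$.

**Step 2: a slope ahead of it.** Fix $L$ and $\eta>0$. We claim that

$$
P\ge\sigma+k'-o(1)\quad\text{on the strip }|x-vs|\le L,\quad\eta T\le s\le T.\tag{S4}
$$

Duhamel's formula reads

$$
Z(s)=K_s*Z(0)+\frac a{2\nu}\int_0^sK_{s-\tau}*(fZ)(\tau)\,d\tau .
$$

Set $Z_*=Z(\delta T,0)$. Define $Z_1$ by replacing $Z(0)$ with $\min(Z(0),Z_*)$ and $f$ with $\min(f,T^{-2})$ on the right-hand side. These sources decrease away from the center of the sector, so $\partial_xZ_1\le0$ on the strip.

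Since $K_{s-\tau}*Z(\tau)\le Z(s)$, we have $Z_1\le Z_*+aZ/(2\nu T)$. To compare $Z_*$ with $Z$, use a path that starts in $[\delta T-1,\delta T]$. It enters the mutant region at a cost $O(\delta T)$, follows the boundary, and leaves at speed $\sigma+k$. Equation (S2) gives

$$
2\nu\ln(Z/Z_*)\ge(\sigma+k)\left[\tfrac12(\sigma+k)-v\right]s-o(T).
$$

Hence $Z_1=o(Z)$ on the strip.

The remainder $Z-Z_1$ is a positive superposition of heat kernels with sources $(y,\tau)$ in $y\le\sigma\tau+\delta T$. Each kernel satisfies $-2\nu\,\partial_xK=VK$, where $V=(x-y)/(s-\tau)>\sigma$. Since $P=-2\nu Z_x/Z$, it suffices to show that sources with $V\le\sigma+k'$ contribute only $o(Z)$.

For such a source, $k'(s-\tau)\ge(v-\sigma)\eta T-o(T)$. Replace its straight path by one that moves at speed $\sigma$ inside the mutant region for a time $\vartheta(s-\tau)$, and then goes straight to $x$. Equation (S2) gives

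$$
2\nu\ln\frac{\mathcal G}{K}\ge\frac{\vartheta(s-\tau)}2\left[k^2-\frac{(V-\sigma)^2}{1-\vartheta}\right]-o(T).
$$

For small fixed $\vartheta$, this shows $K\le e^{-T/C}\mathcal G$ uniformly over these sources. Moreover, $\int\mathcal G\,Z(y,\tau)\,dy=Z(x,s)$ for each $\tau$. Their total weight is therefore at most $(1+aT/2\nu)e^{-T/C}Z$, which proves Eq. (S4).

**Step 3: growth on the slope.** Choose $w$ with $0\le w<b(\sigma+k')$ and $|v-w|<2$. By Eq. (S4) and $f_x\le0$,

$$
f_s\ge f_{xx}-wf_x+(1-T^{-2})f
$$

on the strip. With zero boundary values on its sides, the corresponding equation has principal growth rate

$$
1-T^{-2}-\tfrac14(v-w)^2-(\pi/2L)^2 .
$$

This is positive for large $L$ and $T$, independently of $\eta$.

Diffusion alone ensures $f\ge e^{-C\eta T}$ across the strip at $s=\eta T$, with $C$ independent of $\eta$. For small $\eta$, the comparison principle then makes $f$ exceed one by time $T$. This contradiction proves Eq. (S3).

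### S3. Proof of Result 2

Let $\nu=1$, $b>1$, and $2\le a\le3$. Set $W=2(Z-1)/a$ and $q=\phi/f$. Equations (4) and (6) give

$$
W_t=W_{xx}+g,\qquad g_t\ge g_{xx}+g+(b-1)Pq\,g .
$$

So $g-W$ is a supersolution of the heat equation, and $W\le g$.

Write $\ell_1=\ln g$, $\ell_2=\ln W$, and $y_i=-\partial_x\ell_i\ge0$ on $x>0$. Then

$$
\partial_t\ell_i\ge\partial_x^2\ell_i+y_i^2+1+S_i,
$$

where $S_1=(b-1)Pq$ and $S_2=g/W-1$ are both nonnegative.

For $0<\epsilon\le1/8$, let $\Gamma(\ell)=\frac12(1+\tanh\epsilon\ell)$ and $\omega=\Gamma'$, so that $|\omega'|\le2\epsilon\omega$. Integration by parts gives

$$
\frac d{dt}\int_0^\infty\Gamma(\ell_i)\,dx\ge\int_0^\infty\left[(\omega-\omega')y_i^2+\omega+\omega S_i\right]dx .
$$

For $y\ge0$, we have $2\epsilon y|y-1|\le\frac12(y-1)^2+4\epsilon^2y$, as one checks separately for $y\le2$ and $y\ge2$. Therefore

$$
(\omega-\omega')y^2+\omega\ge(2-4\epsilon^2)\,\omega y-\omega'y+\tfrac12\omega(y-1)^2 .
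$$

Because $\ell_i(0,t)\to\infty$, we have $\int\omega y_i\,dx\to1$ and $\int\omega'y_i\,dx\to0$. Summing over $i$,

$$
\frac d{dt}\sum_i\int_0^\infty\Gamma(\ell_i)\,dx\ge4-8\epsilon^2+\mathcal R-o(1),\tag{S5}
$$

where

$$
\mathcal R=\sum_i\int_0^\infty\omega(\ell_i)\left[\tfrac12(y_i-1)^2+S_i\right]dx .
$$

We show that $\mathcal R\ge c_b\epsilon$, with $c_b>0$ depending only on $b$. Consider the interval on which $0\le\ell_2\le1$. On it, $\omega(\ell_2)\ge\epsilon/4$ and $\int y_2\,dx=1$.

- Where $S_2\ge1$, the term with $i=2$ is at least $\epsilon y_2/8$.
- Where $S_2<1$, we have $0\le\ell_1<2$, so $\omega(\ell_1)\ge\epsilon/4$ as well.

In the second case, let $\kappa=(Z-1)/Z$, which lies in $[\frac12,\frac56]$. Then $P=2\kappa y_2$ and $q=y_1-\kappa y_2\ge0$. The integrand of $\mathcal R$ is at least $\epsilon/4$ times

$$
\tfrac12(y_1-1)^2+\tfrac12(y_2-1)^2+2(b-1)\kappa y_2(y_1-\kappa y_2).
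$$

These three nonnegative terms cannot vanish together, and their sum grows quadratically at infinity. The sum is therefore at least a positive constant times $y_2$. Integration gives $\mathcal R\ge c_b\epsilon$.

Finally, $g=f(1+aW/2)\le f(1+3g/2)$, so $g\le2f$ wherever $f\le1/3$. Also, $\Gamma(\ell_2)\le\Gamma(\ell_1)\le\min(1,g^{2\epsilon})$. By Eq. (S1), each integral on the left of Eq. (S5) is at most $X(t+\ln^2t)+o(1)$. Thus

$$
u_-\ge2+\tfrac12c_b\epsilon-4\epsilon^2,
$$

which exceeds $2$ for small $\epsilon$.

### S4. The estimates in Eq. (13)

Take a sequence of times $t\to\infty$ along which $X(t+\ln^2t)=ut+o(t)$, where $u=u_-$. The first estimate in Eq. (13) follows from Eq. (S1).

**Case $a>0$.** The assumption $k(1-2b)\le2$ and Eq. (S3) give $u\ge\sigma\ge k$. Applying Eq. (S2) to straight rays from the origin yields

$$
H(\xi t,t)\ge(a-\xi^2/2)\,t-o(t),\qquad 0\le\xi<k.\tag{S6}
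$$

Because $\sigma\ge k$, estimate (ii) also provides a point $x_*=ut+o(t)$ and a level $\delta\to0$ with the following property. For all $s\le t$, we have $f(y,s)\le\delta$ whenever $y\ge\Lambda(s)=x_*-k(t-s)$. The function

$$
e^{a\delta s/2\nu}\left[1+\frac{as}{2\nu}\,e^{-k(y-\Lambda(s))/2\nu}\right]
$$

is then a supersolution of Eq. (4). Hence $H(x_*,t)=o(t)$.

Now use $P^2\ge2P\psi-\psi^2$ with $\psi(x)=\min(x/t,p)$. Integrating by parts and applying Eq. (S6),

$$
\begin{aligned}
\int_0^{x_*}P^2dx&\ge\frac2t\int_0^{pt}H\,dx-2pH(x_*,t)-\int_0^{x_*}\psi^2dx\\
&\ge\left[2ap-\tfrac13p^3-up^2+\tfrac23p^3\right]t-o(t).
\end{aligned}
$$

Since $up=a+p^2/2$, the bracket equals $ap-p^3/6=J(u)$.

**Case $a<0$.** By (ii), $f=o(1)$ up to time $t$ near some point $x_*=ut+o(t)$. A stationary path in Eq. (S2) gives $H(x_*,t)\ge-o(t)$.

By (i), $f\to1$ uniformly on every cone $|y|\le vs$ with $v<u$. Since $up+p^2/2=|a|$, the function

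$$
2\cosh(py/2\nu)\,e^{-ups/2\nu}
$$

solves Eq. (4) with $f=1$, and is at least one on $|y|=us$. Also, $Z\le1$ everywhere. Comparison in a slightly narrower cone, with $|a|$ slightly reduced, therefore gives $H(0,t)\le-upt+o(t)$.

The Cauchy-Schwarz inequality now yields

$$
\int_0^{x_*}P^2dx\ge\frac{[H(x_*,t)-H(0,t)]^2}{x_*}\ge up^2t-o(t),
$$

which completes the proof of Eq. (13).
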